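# QCD phase diagram at large chiral imbalance: duality, axial anomaly and the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark matter can carry an isospin imbalance and two kinds of chiral imbalance, with chemical potentials $\nu$, $\nu_5$ and $\mu_5$. Two dualities of the NJL model, $\nu\leftrightarrow\nu_5$ and $\nu_5\leftrightarrow\mu_5$, have been used to argue that the chiral transition temperature rises with $\mu_5$. We examine both in two-flavor QCD with three colors. For the first, we prove a two-sided bound on its violation at nonzero quark mass. The second is broken by the axial anomaly, and we calculate its leading violation in closed form at weak coupling. In particular, the chiral transition temperature at large $\mu_5$ equals the pion condensation temperature at $\nu=\mu_5$ multiplied by $1-\frac{3}{\pi}(2\ln2-1)\alpha_s$. It therefore rises without bound, also at physical quark masses.

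## 1. Introduction

Only a few regions of the QCD phase diagram can be reached from first principles. Lattice simulations work where there is no sign problem, and perturbation theory works where some chemical potential is large. Elsewhere one relies on effective models such as the Nambu–Jona-Lasinio (NJL) model, and it is important to know which of their features belong to QCD.

Matter with isospin or chiral imbalance is a good place to ask this question. The isospin chemical potential $\mu_I=2\nu$ leads to charged pion condensation (PC) [1], as the lattice confirms [2]. The effect of the chiral chemical potential $\mu_5$ on chiral symmetry breaking (CSB) is less clear. Simulations with heavy pions find that the transition temperature rises [3]. Model results depend on the regularization, although Cooper pairing suggests a rise [4].

Khunjua, Klimenko and Zhokhov [5] argued for the rise using two dualities of the mean-field NJL model [6]. The first, $\mathcal D$, exchanges CSB with PC and $\nu$ with the chiral isospin potential $\nu_5=\mu_{I5}/2$. The second, $\mathcal D_M$, exchanges $\nu_5$ with $\mu_5$ in the absence of PC. Together they map the $(\nu,T)$ diagram onto the $(\mu_5,T)$ diagram.

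The duality $\mathcal D$ has since been shown to be exact in massless QCD [7], but a quark mass breaks it. For the second step, the closest result is that of Hanada and Yamamoto [8]. They obtained the equivalence of $\mu_5$ and $\mu_I$ in the chiral limit at $N_c=\infty$, and noted that it gives a BCS critical temperature at large $\mu_5$. The BCS gap at large $\mu_I$ is known [1, 9]. The large-$N_c$ argument omits the anomalous quark loops that distinguish $\mu_5$ from $\nu_5$. These loops could be important, because they can produce a Chern–Simons term in the magnetic gluon propagator that controls the pairing.

In this paper both steps are carried out at $N_c=3$. The main result is Eq. (22), which gives the violation of $\mathcal D_M$ at large imbalance for any ratio $\mu_5/\nu_5$. On the $\mu_5$ axis it implies

$$
\frac{T_c^{\rm CSB}(\mu_5)}{T_c^{\rm PC}(\nu=\mu_5)}=1-\frac{3}{\pi}(2\ln 2-1)\,\alpha_s+O(g^3). \tag{1}
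$$

Here $\alpha_s=g^2/4\pi$, and error terms are understood up to powers of $\ln g$. This result is derived in resummed perturbation theory, with the power counting used for color superconductivity [10, 11]. We also prove the bound (7) on the violation of $\mathcal D$, which is exact on a finite lattice at any coupling. To our knowledge, Eqs. (1), (7) and (22) are new.

## 2. The theory and its thermodynamic potential

### 2.1. Lagrangian and dual symmetries

We consider $u$ and $d$ quarks of mass $m$ at zero baryon chemical potential, with a pion source $\lambda$:

$$
L=-\tfrac14F^a_{\rho\sigma}F^{a\rho\sigma}+\bar q\left[i\gamma^\rho\nabla_\rho-m-i\lambda\gamma^5\tau_1+\gamma^0\left(\nu\tau_3+\nu_5\tau_3\gamma^5+\mu_5\gamma^5\right)\right]q . \tag{2}
$$

The thermodynamic potential (TDP) is $\Omega=-(T/V)\ln Z$. The rotation $q_L\to i\tau_1q_L$ exchanges $\nu$ with $\nu_5$ and, up to a sign, $m$ with $\lambda$. This is the duality $\mathcal D$ [7].

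At $\nu=\lambda=0$ each flavor has its own chiral potential,

$$
k_u=\mu_5+\nu_5,\qquad k_d=\mu_5-\nu_5, \tag{3}
$$

and $\mathcal D_M$ is the replacement $k_d\to-k_d$. This is equivalent to a parity reflection of the gluon field in the $d$-quark determinant alone. The $\bar uu$ channel can therefore feel $\mathcal D_M$ only through the parity-odd part of closed $d$-quark loops. The mean-field NJL model has no such contribution.

As in lattice simulations, $\mu_5$ multiplies the gauge-invariant axial density. Adding the Chern–Simons number to that charge gives a different system, which is unstable [12] and is not considered here. Unless stated otherwise, $\mu_5$ is renormalized at a scale of the order of the Fermi momentum.

### 2.2. The duality $\mathcal D$ at nonzero quark mass

We compare quark determinants in each gauge field, as in Cohen's inequality between baryon and isospin matter [13]. Let the massless lattice Dirac operator anticommute with $\gamma_5$ and obey $D(\nu)^\dagger=-D(-\nu)$. Naive fermions with an exponential chemical potential are an example. So are staggered fermions, with the site parity in place of $\gamma_5$. In the chiral basis,

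$$
D(\nu)=\begin{pmatrix}0&Y\\-X^\dagger&0\end{pmatrix},\qquad
D(-\nu)=\begin{pmatrix}0&X\\-Y^\dagger&0\end{pmatrix}.
$$

A chiral potential takes one block from each of these matrices. Put $h=\sqrt{m^2+\lambda^2}>0$. The two-flavor weight with only $\nu_5$ nonzero, equal to $\nu$, and with quark mass $h$ is

$$
W_{I5}=\det(h^2+XX^\dagger)\det(h^2+Y^\dagger Y). \tag{4}
$$

The weight with only $\nu$ nonzero, and with mass $m$ and source $\lambda$, is

$$
W_I=\det\left[(D(\nu)+m)^\dagger(D(\nu)+m)+\lambda^2\right]
=\det\begin{pmatrix}h^2+XX^\dagger&m(Y-X)\\ m(Y-X)^\dagger&h^2+Y^\dagger Y\end{pmatrix}. \tag{5}
$$

Define $R_X=(h^2+XX^\dagger)^{-1/2}$ and $R_Y=(h^2+Y^\dagger Y)^{-1/2}$. Let $s_j$ be the singular values of $hR_X(Y-X)R_Y$. Factoring out the diagonal blocks gives

$$
W_I=W_{I5}\prod_j\left(1-\frac{m^2}{h^2}s_j^2\right). \tag{6}
$$

The $s_j$ depend on $m$ and $\lambda$ only through $h$. The matrix in (5) is nonnegative at $m=h$, $\lambda=0$, so $s_j\le1$. Convexity of $a\mapsto(1-b)^a$ gives $1-bs_j^2\ge(1-b)^{s_j^2}$ for $0\le b<1$. Hence, for $\lambda>0$,

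$$
W_{I5}\,(\lambda^2/h^2)^{\sum_js_j^2}\le W_I\le W_{I5}.
$$

The operators $R_XX$ and $YR_Y$ have norm at most one. The triangle inequality for the Hilbert–Schmidt norm then yields

$$
\sum_js_j^2\le h^2\left(\sqrt{{\rm Tr}\,R_X^2}+\sqrt{{\rm Tr}\,R_Y^2}\right)^2\le2h^2\,{\rm Tr}\,(R_X^2+R_Y^2)=h\,\partial_h\ln W_{I5}.
$$

We average over gauge fields with the positive weight (4) and apply Jensen's inequality. The result is

$$
0\le\Omega_I(\nu;m,\lambda)-\Omega_{I5}(\nu;h)\le h\,\Sigma(h)\,\ln\left(1+\frac{m^2}{\lambda^2}\right), \tag{7}
$$

where $\Sigma=-\partial_h\Omega_{I5}$ is the chiral condensate of the dual theory.

Equation (7) holds for every $N_c$, coupling, temperature and volume. At $m=0$ it reduces to the exact duality of [7]. The left inequality also holds at $\lambda=0$, so at the physical point the violation has a definite sign: $\Omega_{I5}\le\Omega_I$. Since $\Sigma$ is the bare condensate and includes its contact term, the right inequality is meant for use at fixed lattice spacing.

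### 2.3. The parity-odd part of the quark loop

We now turn to $\mathcal D_M$ and set $m=0$. In Coulomb gauge, consider a transverse gluon with Euclidean frequency $\omega$, momentum $\mathbf q$ and helicity $s=\pm1$, defined by $i\mathbf q\times\mathbf e_s=sq\,\mathbf e_s$. Its propagator has the form

$$
D_s^{-1}=d+s\Pi_A,\qquad d=\omega^2+q^2+\Pi_T. \tag{8}
$$

At one loop, $\Pi_T$ and the electric propagator $D_L$ are even in each $k_f$, while each flavor's contribution to $\Pi_A$ is odd. The function $\Pi_A$ is the chiral magnetic response studied in [14, 15]. We derive it in a form suited to the pairing problem. Thermal corrections are suppressed by powers of $T/|k_f|$ and are dropped.

Take $k_f>0$. The right-handed Hamiltonian is $\boldsymbol\sigma\cdot(\mathbf p-g\mathbf A)-k_f$, and the left-handed one is its negative. Second-order perturbation theory gives the loop

$$
g^2\,{\rm Re}\int\frac{d^3p}{(2\pi)^3}\sum_{\epsilon,\epsilon'}|M_s|^2\,\frac{\theta(k_f-\epsilon)-\theta(k_f-\epsilon')}{\epsilon-\epsilon'+i\omega},
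$$

where $\epsilon=\pm|\mathbf p|$ and $\epsilon'=\pm|\mathbf p+\mathbf q|$. With $z$ along $\mathbf q$, the vertex is $\boldsymbol\sigma\cdot\mathbf e_\pm=\sqrt2\,\sigma_\pm$, so

$$
|M_s|^2=\frac12\left(1-s\frac{p_z}{\epsilon}\right)\left(1+s\frac{p_z+q}{\epsilon'}\right). \tag{9}
$$

Put $u=(\epsilon+\epsilon')/2$ and $w=\epsilon'-\epsilon$. The part of (9) odd in $s$ is $su(q^2-w^2)/(2q\epsilon\epsilon')$. The measure becomes $|\epsilon\epsilon'|\,du\,dw/(4\pi^2q)$ on the region $(2|u|-q)(q-|w|)>0$. The step functions restrict $u$ to $|u-k_f|<|w|/2$. Integrating over $u$, we find the coefficient of $s$ to be

$$
-\frac{g^2}{8\pi^2q^2}\left[k_f\int_{-q}^{q}\frac{(q^2-w^2)w^2\,dw}{w^2+\omega^2}+\int_{-\infty}^\infty\frac{(w^2-q^2)|w|\,U(w)\,dw}{w^2+\omega^2}\right].
$$

Here $U$ is the integral of $u$ over the part of that interval with $|u|<q/2$:

$$
U(w)=\begin{cases}k_f|w|,&|w|<q-2k_f,\\ \tfrac18\left[q^2-(|w|-2k_f)^2\right],&|q-2k_f|<|w|<q+2k_f,\\0,&\text{otherwise.}\end{cases}
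$$

For either sign of $q-2k_f$, the second integral equals

$$
\frac14\int_{2k_f-q}^{2k_f+q}dw\,\frac{w(w^2-q^2)\left[q^2-(w-2k_f)^2\right]}{w^2+\omega^2}.
$$

Separating the polynomial parts of the two integrands gives $-\kappa_fq(1-G_f)$, where $\kappa_f=\alpha_sk_f/\pi$ and

$$
G_f=\frac{\omega^2}{q^3}\int_0^q\frac{(q^2-w^2)\,dw}{w^2+\omega^2}
+\frac{\omega^2+q^2}{8k_fq^3}\int_{-q}^q\frac{(q^2-y^2)(2k_f+y)\,dy}{(2k_f+y)^2+\omega^2}. \tag{10}
$$

The loop is superficially divergent, so this fixes it only up to a local term proportional to $k_fq$. That is a Chern–Simons term. Pauli–Villars and overlap regulators supply $+\kappa_fq$ [15], which cancels the static Chern–Simons term of the loop. Thus

$$
\Pi_A=q\sum_f\kappa_fG_f(\omega,q). \tag{11}
$$

The cancellation is required by gauge invariance, since a static Chern–Simons term with a real coefficient changes under large gauge transformations. For the same reason, no such term can reappear at higher orders.

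The function $G_f$ is even in $k_f$ and tends to one at large four-momentum. Its first term lies between $0$ and $\min(2/3,\pi|\omega|/2q)$. Its second term is approximately $(\omega^2+q^2)/12k_f^2$ for $|\omega|,q\ll|k_f|$. In the static limit, $G_f=G_0(q/2|k_f|)$ with

$$
G_0(x)=\frac12-\frac{1-x^2}{4x}\ln\left|\frac{1+x}{1-x}\right|, \tag{12}
$$

which agrees with Buividovich's result [15].

The sign and normalization of (11) can be checked independently. Insert its large-momentum form into the self-energy of a right-handed quark. We use

$$
(\boldsymbol\sigma\cdot\mathbf e_s)^\dagger(\boldsymbol\sigma\cdot\hat{\mathbf q})(\boldsymbol\sigma\cdot\mathbf e_s)=s-\boldsymbol\sigma\cdot\hat{\mathbf q}.
$$

With $C_F=4/3$ and $Q^2=\omega^2+q^2$, the quark energy acquires the divergent shift

$$
2C_Fg^2(\kappa_u+\kappa_d)\int\frac{d^4Q}{(2\pi)^4}\frac{q^2}{Q^6}=\frac{2\alpha_s^2}{\pi^2}\,\mu_5\ln\Lambda_{\rm UV}.
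$$

The renormalized $\mu_5$ therefore runs with the scale $\bar\Lambda$ as

$$
\frac{d\ln\mu_5}{d\ln\bar\Lambda}=\frac{2\alpha_s^2}{\pi^2}. \tag{13}
$$

This exactly compensates the known two-loop running of the singlet axial current, $d\ln J_5/d\ln\bar\Lambda=-N_f\alpha_s^2/\pi^2$, at $N_f=2$ [16].

## 3. Phase structure at large chiral imbalance

### 3.1. The equation for the critical temperature

Let $\mu_5,\nu_5\ge0$ and $k\equiv k_u\gg\Lambda_{\rm QCD}$, with $r=k_d/k_u$ fixed and nonzero. Right- and left-handed $u$ modes of positive helicity have energies $\pm(|\mathbf p|-k)$. A mass-like gap $\phi$ couples them and breaks chiral symmetry.

This is the first instability on cooling. The $d$ quarks have the smaller Fermi sphere, except at $|r|=1$, where both flavors order together. Diquark pairing has half the color factor and sets in at an exponentially lower temperature.

On the Fermi sphere, the momentum transfer is $q=2kx$ with $x=\sin(\theta/2)$, where $\theta$ is the scattering angle. The electric vertex gives the factor $1-x^2$. The magnetic vertex is (9) at $\epsilon=\epsilon'=k$ and $p_z=-q/2$, which gives $(1+sx)^2/2$. Integrating the linearized gap equation over the distance from the Fermi surface, we obtain

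$$
\phi(\omega_n)=\frac{C_Fg^2}{2\pi^2}\,\pi T\sum_{l\ne n}K(\omega_n-\omega_l)\frac{\phi(\omega_l)}{Z(\omega_l)|\omega_l|}, \tag{14}
$$

$$
K(\omega)=2k^2\int_0^1x\,dx\left[(1-x^2)D_L+\frac{(1+x^2)\,d-2x\Pi_A}{d^2-\Pi_A^2}\right]. \tag{15}
$$

The last fraction is $\sum_s(1+sx)^2D_s/2$. The factor $Z$ is the quark wave-function renormalization. The term $l=n$ cancels against the corresponding term of $Z$ and has been removed from both.

First set $\Pi_A=0$. For $|\omega|\ll q\ll k$ one has

$$
D_L^{-1}=q^2+m_D^2,\qquad \Pi_T=\frac{\pi m_D^2|\omega|}{4q},\qquad m_D^2=\frac{g^2(k_u^2+k_d^2)}{2\pi^2}.
$$

The kernel is then

$$
K=\frac16\ln\frac{B}{|\omega|},\qquad B=\frac{256\,k^6}{\pi m_D^5}.
$$

This is the standard pairing problem [10, 11] with the color-singlet factor [1, 9]. Put $t=\ln(B/|\omega_n|)$ and $\gamma=g^2/9\pi^2$. At leading order, (14) becomes

$$
\phi(t)=\gamma\int_0^{t_c}\min(t,t')\,\phi(t')\,dt',\qquad t_c=\ln\frac{B}{T}+O(1).
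$$

Its solution is $\phi=\sin(\sqrt\gamma\,t)$, with $\sqrt\gamma\,t_c=\pi/2$. Hence

$$
T_c^{(0)}\simeq c\,\frac{k^6}{m_D^5}\exp\left(-\frac{3\pi^2}{2g}\right). \tag{16}
$$

The usual treatment gives $c=512\,\pi^{-2}e^{\gamma_E-(\pi^2+4)/16}$ [9, 11]. The effect of the running coupling on this constant is discussed in [17]. We do not need its value. The constant $c$, and all corrections that contain no parity-odd loop, are invariant under $\mathcal D_M$ and cancel in the ratios below.

### 3.2. The anomalous shift of the critical temperature

The bounds following (11) give

$$
|\Pi_A|/d\lesssim\min(q/k,\;g^2k/q)\lesssim g.
$$

So $D_s$ has no Euclidean pole, and (15) can be expanded in $\Pi_A$. The absence of a static Chern–Simons term is essential here. Such a term would dominate $d$ at the exponentially small momenta that drive the pairing.

At $\omega\to0$, the linear term is

$$
\delta K(0)=-4k^2\int_0^1x^2dx\,\frac{\Pi_A(0,2kx)}{(2kx)^4}=-\frac1{2k}\sum_f\kappa_f\,I\!\left(\frac{k}{|k_f|}\right), \tag{17}
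$$

where

$$
I(y)=\int_0^y\frac{G_0(x)}{x}\,dx=\frac{(1+y)^2\ln(1+y)-(1-y)^2\ln|1-y|}{4y}-\frac12 . \tag{18}
$$

The closed form can be verified by differentiation. It is positive for $y>0$, and $I(1)=\ln2-\tfrac12$. Since $G_0\simeq x^2/3$ at small $x$, the integral is dominated by hard momenta and needs no screening. The static term quadratic in $\Pi_A$ is $O(g^4)$.

The leading kernel of Section 3.1 has eigenvalue $\gamma(2t_c/\pi)^2$, whose derivative with respect to $t_c$ at the transition is $2/t_c$. Also $\int\phi^2dt=t_c/2$ and $\int\phi\,dt=\gamma^{-1/2}$. First-order perturbation theory for this eigenvalue therefore gives

$$
\delta\ln T_c=6\gamma\iint\phi(t)\,\delta K\,\phi(t')\,dt\,dt'\;[1+O(g)]. \tag{19}
$$

For a constant $\delta K$ this equals $6\,\delta K$, as expected from the replacement $B\to Be^{6\delta K}$. Inserting (17), we obtain

$$
\ln\frac{T_c}{T_c^{(0)}}=-\frac{3\alpha_s}{\pi}\sum_{f=u,d}\frac{k_f}{k}\,I\!\left(\frac{k}{|k_f|}\right)+O(g^3). \tag{20}
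$$

Here $T_c^{(0)}$ is the temperature with all parity-odd loops removed. The error estimate requires three further checks.

*Frequency dependence.* For $|\omega|<m_D$, the first term of (10) adds at most $O(g^2k|\omega|)$ to $\Pi_A$. Put $q_\omega=(m_D^2|\omega|)^{1/3}$. The linear and quadratic contributions to $K$ are then of order

$$
\int\frac{g^2|\omega|\,q^2\,dq}{(q^2+q_\omega^3/q)^2}\sim\frac{g^2|\omega|}{q_\omega},
\qquad
\int\frac{g^4k^2\omega^2\,q\,dq}{(q^2+q_\omega^3/q)^3}\sim\frac{g^4k^2\omega^2}{q_\omega^4}.
$$

Both are $O\big(g^2(|\omega|/m_D)^{2/3}\big)$. The frequency dependence of the second term of (10), and the damping of the static term, give smaller contributions. For $m_D<|\omega|\lesssim k$ one has $d\gtrsim\omega^2+q^2$, and the same integrals are $O(g^2)$. Thus

$$
|\delta K(\omega)-\delta K(0)|\lesssim g^2\min\left\{1,(|\omega|/m_D)^{2/3}\right\}. \tag{21}
$$

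This remainder matters in (19) only when $t$ or $t'$ is $O(\ln g^{-1})$. There $\phi=O(g\ln g^{-1})$, so its contribution is $O(g^4\ln^2g)$. Modes far from the Fermi surface are suppressed in the same way, because their gap is $O(g)$ relative to the gap at the surface.

*Other diagrams.* At order $g^4$, the gluon self-energy insertion is the only diagram of the pairing kernel with a closed quark loop. Annihilation of the pair into gluons is forbidden, because perturbative vertices conserve chirality.

A parity-odd loop with hard momenta costs a factor $g^2$. At soft momentum $Q$ it costs $Q/k$ relative to the hard dense loop. Reflection in the scattering plane then requires a second parity-odd loop or a spin-dependent vertex, which costs another $Q/k$. At $Q\lesssim m_D$ the total cost is again at most $g^2$.

Any further gluon loop costs another $g^2$. Large logarithms $\ln(k/T)$ arise from the ladder and self-energy dressings already present in (14). Other dressings by Landau-damped gluons are suppressed by powers of the frequency [11, 18].

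*Fermi-surface parameters.* By the same counting, parity-odd loops change $Z$, the Fermi velocity, the Fermi momentum, $m_D^2$ and $\gamma$ only at relative order $g^4$. The one ultraviolet logarithm at this order is absorbed by (13). Since $\ln(k/T_c)=O(1/g)$, these changes shift $\ln T_c$ by at most $O(g^3)$.

### 3.3. Duality and the rise of the critical temperature

Under $\mathcal D_M$, only the $d$-quark term of (20) changes, and it changes sign. Therefore

$$
\boxed{\;\frac{T_c(\mu_5,\nu_5)}{T_c(\nu_5,\mu_5)}=1-\frac{6\alpha_s}{\pi}\,r\,I\!\left(\frac1{|r|}\right)+O(g^3),\qquad r=\frac{\mu_5-\nu_5}{\mu_5+\nu_5}\;} \tag{22}
$$

where the first argument of $T_c$ is the singlet potential. Of two dual points, the one with the larger singlet potential has the lower critical temperature. The correction is $O(1/N_c)$ at fixed $g^2N_c$, consistent with [8].

This violation cannot be removed by redefining $\mu_5$. By (16), the rescaling $\mu_5\to(1+a\alpha_s)\mu_5$ changes the ratio by

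$$
a\alpha_s\left[6r-\frac{10r}{1+r^2}\right].
$$

This is a rational function of $r$, whereas $rI(1/|r|)$ behaves as $r\ln(1/|r|)$ at small $r$.

At $r=1$, Eq. (22) compares the $\mu_5$ axis with the $\nu_5$ axis. The exact duality $\mathcal D$ identifies the critical temperature on the $\nu_5$ axis with $T_c^{\rm PC}(\nu)$. This gives Eq. (1), whose right side is numerically $1-0.369\,\alpha_s$.

One may prefer the scale-independent potential $\hat\mu_5$. Integrating (13) gives $\mu_5=\hat\mu_5[1-12\alpha_s/(29\pi)+\dots]$. At $\nu=\hat\mu_5$, the coefficient $3(2\ln2-1)$ in (1) is then increased by $12/29$, and the sign of the effect is unchanged.

On the $\mu_5$ axis, $m_D=g\mu_5/\pi$. Using $dg/d\ln\mu_5=-(29/3)g^3/16\pi^2$, we find

$$
T_c(\mu_5)\simeq c\,\pi^5\,\frac{\mu_5}{g^5}\,e^{-3\pi^2/2g},\qquad
\frac{d\ln T_c}{d\ln\mu_5}=1-\frac{29}{32}\,g+O(g^2). \tag{23}
$$

So $T_c$ increases at large $\mu_5$ and is unbounded. The fall near the cutoff found in the NJL model [5] does not describe this regime of QCD, as anticipated in [4, 5, 8].

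These conclusions also hold at the physical point. On the $\mu_5$ and $\nu_5$ axes, the quark mass enters (14) as an inhomogeneous term. Projecting onto $\phi$, and adding the usual cubic Ginzburg–Landau term, gives an equation for the gap $\Delta$:

$$
\Delta\ln\frac{T}{T_c}+b\,\frac{\Delta^3}{T_c^2}\simeq\frac{m}{\sqrt\gamma},\qquad b=O(1),\quad b>0.
$$

The transition becomes a crossover whose relative shift and width are of order $(m/gT_c)^{2/3}$. On the $\nu$ axis, the mass only shifts the Fermi momentum by $m^2/2\nu$.

At fixed $m$, both effects vanish faster than any power of $g$. The same is true of instanton effects and critical fluctuations, which are suppressed by powers of $\Lambda_{\rm QCD}/k$ and $T_c/k$. Equations (1) and (23) thus apply to the pseudo-critical temperature with physical quark masses.

The expansion is asymptotic. It does not determine $T_c$ at $\mu_5$ of a few hundred MeV, where the comparison with the lattice in [5] was made. In that range our only result is the bound (7).

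## 4. Summary

- The duality $\mu_5\leftrightarrow\nu_5$ is not a symmetry of three-color QCD. At large imbalance the axial anomaly breaks it at order $\alpha_s$, by the amount (22), and no redefinition of $\mu_5$ restores it.

- The chiral transition temperature at large $\mu_5$ is lower than the pion condensation temperature at $\nu=\mu_5$ by the fraction $\frac3\pi(2\ln2-1)\alpha_s$. It rises without bound, both in the chiral limit and at the physical point. The rise argued for in [5] thus follows in this regime from QCD itself, without a model cutoff or the large-$N_c$ limit.

- At nonzero quark mass, the violation of the duality between CSB and charged PC in the TDP has a definite sign. With a nonzero pion source it is bounded by the chiral condensate, Eq. (7), at every coupling and temperature.
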